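\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\var}{var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem*{thm-A}{Theorem~\ref{thm-A}}
\newtheorem*{thm-B}{Theorem~\ref{thm-B}}
\newtheorem*{thm-C}{Theorem~\ref{thm-C}}
\newtheorem*{cor-D}{Corollary~\ref{cor-D}}
\newtheorem*{thm-E}{Theorem~\ref{thm-E}}

\begin{document}

\title{Differentiable models of homeomorphisms without periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

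\begin{abstract}
We prove that every homeomorphism without periodic points of a closed smooth manifold of dimension $d\neq4$ is topologically conjugate to a homeomorphism that is differentiable everywhere and has a differentiable inverse. A minimal homeomorphism that is a uniform limit of diffeomorphisms, which is no restriction for $d\le3$, has such a model that is $C^\infty$ outside a single point. On the two-torus any given invariant probability measure can at the same time be turned into area. The exceptional point cannot be removed, since some minimal homeomorphisms of the torus have no H\"older model.
\end{abstract}
\maketitle

\section{Introduction}
We study the following question.
\begin{que}\label{q:main}
Which homeomorphisms of a closed manifold are topologically conjugate to homeomorphisms that are differentiable at every point?
\end{que}
It is suggested by work on Cantor systems. Ciesielski and Jasi\'nski \cite{CJ} placed the $2$-adic odometer on the real line so that its derivative is zero at each point. Boro\'nski, Kupka and Oprocha \cite{BKO1} did the same for all odometers, for a weakly mixing minimal system and for a transitive nonminimal one, and they extended such maps to differentiable maps of the line. They later treated all minimal Cantor systems \cite{BKO2}. Gangloff and Oprocha \cite{GO} then showed that a Cantor system has such an embedding exactly when its periodic orbits attract. In dimension zero, therefore, only periodic orbits feel a condition that is imposed on the derivative one point at a time.

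Those proofs use the gaps between closed-open sets, and they leave the dynamics in the gaps uncontrolled. A connected manifold has no gaps, the derivative cannot vanish identically on it, and all of the dynamics has to be kept. To state what remains true, let $f$ and $g$ be homeomorphisms of a closed smooth manifold $M$. We say that $g$ is
\begin{itemize}
\item a \textit{model} of $f$ if $g=hfh^{-1}$ for a homeomorphism $h$ of $M$;
\item \textit{bidifferentiable} if $g$ and $g^{-1}$ are differentiable at every point;
\item \textit{pointwise smooth at $x$} if there is a germ $G$ of a $C^\infty$ diffeomorphism at $x$ such that $|g(y)-G(y)|=O(|y-x|^k)$ as $y\to x$, for every $k$.
\end{itemize}
In the last case $g$ has Taylor expansions of all orders at $x$, and so does $g^{-1}$ at $g(x)$.

Once continuity of derivatives is required, obstructions appear at every level. A $C^1$ diffeomorphism has finite entropy. By Katok's theorem \cite{Katok}, a minimal $C^{1+\alpha}$ surface diffeomorphism has zero entropy, whereas Rees \cite{Rees} built a minimal homeomorphism of $\T^2$ with positive entropy. Denjoy's theorem on the circle, and Harrison's examples on surfaces \cite{Harrison}, separate further classes of smoothness. Our first result says that for pointwise differentiability, even of infinite order, there is no obstruction away from the periodic points.

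\begin{thm-A}
Let $\dim M\neq4$, let $f$ be any homeomorphism of $M$, and let $Z$ be the closure of its set of periodic points. Then $f$ has a model $g=hfh^{-1}$, with $h|_Z=\id$, that is pointwise smooth at every point outside $Z$ and agrees with $f$ to infinite order at every point of $Z$. In particular, every homeomorphism of $M$ without periodic points has a bidifferentiable model.
\end{thm-A}

Periodic points do obstruct (Remark~\ref{rem:per}). When there are finitely many of them, Question~\ref{q:main} for bidifferentiable models reduces to the same question for their germs (Corollary~\ref{cor:finite}). For minimal systems we can say much more: everything that prevents smoothness can be gathered at one point.

\begin{thm-B}
Let $\dim M\ne4$, let $p\in M$, and let $f$ be a minimal homeomorphism of $M$ that is a uniform limit of diffeomorphisms. Then $f$ has a model that is a local $C^\infty$ diffeomorphism on $M\setminus\{p\}$ and is pointwise smooth at $p$.
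\end{thm-B}

The approximation hypothesis holds for every $f$ if $\dim M\le3$, and for every $f$ isotopic to a diffeomorphism if $\dim M\geq5$. There is also a version for nonminimal maps, in which the singular set is any closed set meeting all minimal sets (Theorem~\ref{thm:transversal}). On the torus we can control an invariant measure as well.

\begin{thm-C}
Let $f$ be a minimal homeomorphism of $\T^2$ and let $\nu$ be an $f$-invariant probability measure. The conjugacy in Theorem~\ref{thm-B} can be chosen to carry $\nu$ to area.
\end{thm-C}

B\'eguin, Crovisier and Le Roux \cite{BCL1,BCL2} realized a large class of ergodic systems by strictly ergodic homeomorphisms of $\T^2$. They remark in \cite[\S1.2]{BCL1} that it is unclear what regularity their technique can give. The theorems above apply to all of their examples.

\begin{cor-D}
Every ergodic automorphism of a standard probability space having an eigenvalue that is not a root of unity is isomorphic to a strictly ergodic, area-preserving, bidifferentiable homeomorphism of $\T^2$ that is $C^\infty$ outside one point. Such homeomorphisms attain every entropy in $[0,\infty]$.
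\end{cor-D}

This may be compared with the smooth models of Arnoux, Ornstein and Weiss \cite{AOW}, which live on noncompact surfaces. Infinite entropy already shows that the exceptional point is needed. Our last result shows that no modulus of continuity can be prescribed there either.

\begin{thm-E}
For every modulus of continuity $\omega$ there is a minimal homeomorphism of $\T^2$ none of whose models has modulus of continuity $C\omega$ for a constant $C$. In particular, some minimal homeomorphism of $\T^2$ has no H\"older model.
\end{thm-E}

The main step is Lemma~\ref{lem:move}. It says that the difference between $f$ and any nearby homeomorphism can be moved, by a small conjugacy, into any open set that meets all orbits. We move it again and again, into sets chosen so that each point lies in only finitely many of them. This last device comes from \cite{BKO1}, where each point belongs to at most one exceptional level of the towers. Carrying a perturbation along an orbit by a conjugacy is also a familiar idea, used for other purposes in \cite{Rees,BCL1,BCW}. We know of no earlier result that gives differentiable models for all the homeomorphisms above. Our method does not reach dimension four, where the smoothing theorems we use are not available.

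\section{Preliminaries}
Throughout, $M$ is a closed $C^\infty$ manifold of dimension $d$, embedded in a Euclidean space, and diffeomorphisms are $C^\infty$. A \emph{ball} in $M$ is the image of an open Euclidean ball whose closure lies in a smooth chart. The group $\HH$ of homeomorphisms of $M$, with the topology of uniform convergence, is a topological group. Its topology is given by the complete metric
\[
\rho(f,g)=\max_x|f(x)-g(x)|+\max_x|f^{-1}(x)-g^{-1}(x)|.
\]
The \emph{support} of $f$ is the closure of $\{x:f(x)\ne x\}$. We put $\vartheta(t)=e^{-1/t}$, with $\vartheta(0)=0$ and $\vartheta(\infty)=1$. The distance to the empty set is $\infty$.

\begin{rem}\label{rem:flat}
Let $g,g'\in\HH$ satisfy $|g(y)-g'(y)|\le C\vartheta(|y-x|)$ for all $y$. If one of them is pointwise smooth at $x$, then so is the other, and the same holds for differentiability. If $g\in\HH$ has an invertible derivative at $x$, then $g^{-1}$ is differentiable at $g(x)$. So a homeomorphism that is pointwise smooth everywhere is bidifferentiable.
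\end{rem}

\subsection{Fragmentation and smoothing}
We use two classical results on manifolds. The first is due to Edwards and Kirby. It follows by applying \cite[Theorem 5.1]{EK} to the members of the cover one at a time, as in the proof of \cite[Corollary 1.3]{EK}.

\begin{thm}\label{thm:frag}
Let $V_1,\dots,V_r$ be open sets covering a compact set $K\subset M$. For every $\eps>0$ there is $\delta>0$ such that every $\phi\in\HH$ supported in $K$ with $\rho(\phi,\id)<\delta$ is a product $\phi_1\cdots\phi_r$, where $\phi_i$ is supported in $V_i$ and $\rho(\phi_i,\id)<\eps$.
\end{thm}

\begin{thm}\label{thm:smooth}
Let $d\ne4$.
\begin{enumerate}[(a)]
\item If $V\subset M$ is a ball, $f\in\HH$ and $\eta\colon V\to(0,\infty)$ is continuous, then there is a diffeomorphism $g\colon V\to f(V)$ with $|g-f|<\eta$ on $V$.
\item A homeomorphism supported in a ball is a uniform limit of diffeomorphisms supported in that ball.
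\item A homeomorphism of $M$ is a uniform limit of diffeomorphisms if $d\le3$, or if $d\geq5$ and it is isotopic to a diffeomorphism.
\end{enumerate}
\end{thm}

For $d\le3$ this is the work of Moise and Munkres, see \cite[Theorem 6.3]{Munkres} and \cite{Muller}. For $d\geq5$, part (a) holds because all smooth structures on $\R^d$ are concordant and concordance implies arbitrarily small isotopy \cite[Essay IV, Theorem 10.1, and Essay I, Theorem 4.1]{KS}. Parts (b) and (c) are contained in \cite{Muller}, where for (b) the required isotopy is given by the Alexander trick.

\subsection{Topological dynamics}
A closed set $Z$ is \emph{invariant} if $f(Z)=Z$. A nonempty closed invariant set is \emph{minimal} if it has no proper subset of this kind, and $f$ is minimal if $M$ is. A minimal homeomorphism with only one invariant probability measure is \emph{strictly ergodic}.

We call an open set \emph{sweeping} for $f$ if it meets every forward orbit. Since every $\omega$-limit set contains a minimal set, this is the same as meeting every minimal set.

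A compact set $E$ contains no full orbit if and only if $E\cap f^{-1}E\cap\dots\cap f^{-(L-1)}E=\emptyset$ for some $L$. So this property persists when $E$ is slightly enlarged and when $f$ is slightly perturbed.

We also need Gutman's marker theorem \cite[Theorem 6.1]{Gutman}.

\begin{thm}\label{thm:marker}
Let $f$ be a homeomorphism without periodic points of a finite-dimensional compact metric space, and let $L\geq1$. There is a compact set $C$ meeting every orbit such that $C,fC,\dots,f^{L-1}C$ are pairwise disjoint.
\end{thm}

The theorem is usually stated for an open set, which by compactness contains a compact subset meeting every orbit.

\section{Moving a defect along orbits}
If $g$ is close to $f$, we regard $g^{-1}f$ as a defect. It cannot in general be removed by a conjugacy, but it can be moved. The next lemma holds in every dimension.

\begin{lem}\label{lem:move}
Let $f\in\HH$, let $Z$ be a closed invariant set, possibly empty, let $K\subset M\setminus Z$ be compact, and let $B$ be sweeping for $f$. There is a compact set $K'\subset B\setminus Z$ with the following property. For every $\eps>0$ there is $\delta>0$ such that, whenever $g\in\HH$ equals $f$ outside $K$ and $\rho(f,g)<\delta$, we have
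\[
hfh^{-1}=g\beta
\]
for some $h,\beta\in\HH$, where $\rho(h,\id)<\eps$, $h|_Z=\id$, and $\beta$ is a product of homeomorphisms supported in balls contained in $K'$.
\end{lem}

\begin{proof}
The forward orbit of each point of $K$ enters $B$ and avoids $Z$. So there are open sets $V_1,\dots,V_r$ covering $K$, integers $k_i\geq0$ and balls $U_i$ such that
\[
\overline{V_i}\cap Z=\emptyset,\qquad f^{k_i}(\overline{V_i})\subset U_i,\qquad \overline{U_i}\subset B\setminus Z.
\]
Put $K'=\bigcup_i\overline{U_i}$. These choices do not depend on $\eps$ or $g$.

For any $F,\psi\in\HH$ write $\psi_j=F^j\psi F^{-j}$. Then $F\psi_j=\psi_{j+1}F$, so $\psi_{j+1}^{-1}(F\psi_j)\psi_{j+1}=F\psi_{j+1}$. Therefore
\begin{equation}\label{eq:conj}
c^{-1}(F\psi)c=F\psi_k,\qquad\text{where } c=\psi_1\psi_2\cdots\psi_k .
\end{equation}

The homeomorphism $g^{-1}f$ is supported in $K$. By Theorem~\ref{thm:frag}, $f=g\phi_1\cdots\phi_r$, where $\phi_i$ is supported in $V_i$ and tends to $\id$ as $\delta\to0$. We remove the factors $\phi_i$ in turn, constructing conjugates
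\[
f_i=g\,\phi_i\cdots\phi_r\,\beta_i\qquad(1\le i\le r+1)
\]
of $f$. Start with $\beta_1=\id$. Given $\beta_i$ with $i\le r$, set
\[
\Theta=\phi_{i+1}\cdots\phi_r\beta_i,\qquad F=g\Theta,\qquad \psi=\Theta^{-1}\phi_i\Theta .
\]
Then $f_i=F\psi$. Put $c_i=\psi_1\cdots\psi_{k_i}$ and $\beta_{i+1}=\beta_i\psi_{k_i}$. By \eqref{eq:conj}, $c_i^{-1}f_ic_i=F\psi_{k_i}=f_{i+1}$. At the end $hfh^{-1}=g\beta$, with $h=(c_1\cdots c_r)^{-1}$ and $\beta=\beta_{r+1}$.

We have performed a fixed finite number of group operations. Hence, by induction on $i$, as $\delta\to0$ each $F$ tends to $f$, and each $\Theta$, $\psi_j$, $c_i$ and $\beta_i$ tends to $\id$. In particular $h\to\id$. At step $i$ the map $\psi_j$ is supported in $F^j\Theta^{-1}(\overline{V_i})$, which lies in an arbitrarily small neighborhood of $f^j(\overline{V_i})$. For small $\delta$ this support misses $Z$ for all $j\le k_i$, and it lies in $U_i$ for $j=k_i$. This gives the remaining assertions.
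\end{proof}

\section{Minimal homeomorphisms with one singular point}
We now apply Lemma~\ref{lem:move} repeatedly. Each time we replace the defect by a diffeomorphism close to it, and move what is left to a new set.

\begin{prop}\label{prop:form}
Let $d\neq4$, let $f\in\HH$ be a uniform limit of diffeomorphisms, and put $H_0=\id$. There are a diffeomorphism $g_0$ and a sequence $H_n$ converging in $\HH$ such that
\begin{equation}\label{eq:form}
H_nfH_n^{-1}=g_0\,b_1\cdots b_{n-1}\,\beta_n\qquad(n\geq1),
\end{equation}
where the diffeomorphism $b_n$ and the homeomorphism $\beta_n$ are supported in $B_n$. Here $B_n$ is any sweeping set for $H_{n-1}fH_{n-1}^{-1}$, and it may be chosen after $H_{n-1}$ is known.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:move} with $Z=\emptyset$ and $K=M$. Applied to $f$, $B_1$ and a diffeomorphism $g_0$ close enough to $f$, it gives $H_1$ and $\beta_1$.

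Suppose that \eqref{eq:form} holds, with $\beta_n$ a product of homeomorphisms supported in balls contained in $B_n$. Put $f_n=H_nfH_n^{-1}$ and choose $B_{n+1}$. By Theorem~\ref{thm:smooth}(b), there are diffeomorphisms $b_n$ supported in $B_n$ and arbitrarily close to $\beta_n$. Then $g_n=g_0b_1\cdots b_n$ is arbitrarily close to $f_n$. Lemma~\ref{lem:move}, applied to $f_n$, $B_{n+1}$ and $g_n$, gives $h_nf_nh_n^{-1}=g_n\beta_{n+1}$ with $h_n$ as close to $\id$ as we wish. Put $H_{n+1}=h_nH_n$ and require $\rho(H_{n+1},H_n)<2^{-n}$. Since $\rho$ is complete, $H_n$ converges in $\HH$.
\end{proof}

\begin{thm}\label{thm-B}
Let $d\ne4$, let $p\in M$, and let $f$ be a minimal homeomorphism of $M$ that is a uniform limit of diffeomorphisms. Then $f$ has a model that is a local $C^\infty$ diffeomorphism on $M\setminus\{p\}$ and is pointwise smooth at $p$.
\end{thm}

\begin{proof}
Choose pairwise disjoint balls $B_n$ converging to $p$ such that
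\[
\diam B_n\le\vartheta(\dist(p,B_n)).
\]
Every nonempty open set is sweeping for every model of $f$, so Proposition~\ref{prop:form} applies to these balls. Let $h=\lim H_n$. Let $b$ be the homeomorphism equal to $b_n$ on $B_n$ and to the identity elsewhere. Since $\diam B_n\to0$, passing to the limit in \eqref{eq:form} gives
\[
hfh^{-1}=g_0b .
\]
Each point other than $p$ has a neighborhood meeting only finitely many $B_n$, so $b$ is a local diffeomorphism there. Finally, $b(B_n)=B_n$ for all $n$, and so $|b(y)-y|\le\vartheta(|y-p|)$ for all $y$. As $g_0$ is Lipschitz, $g_0b$ is pointwise smooth at $p$ by Remark~\ref{rem:flat}.
\end{proof}

A different choice of the sets $B_n$ gives a statement for homeomorphisms that need not be minimal and may have periodic points.

\begin{thm}\label{thm:transversal}
Let $d\neq4$, let $f\in\HH$ be a uniform limit of diffeomorphisms, and let $P$ be a closed set meeting every minimal set of $f$. Then $f$ has a model $hfh^{-1}$ that is a local $C^\infty$ diffeomorphism outside $h(P)$.
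\end{thm}

\begin{proof}
In Proposition~\ref{prop:form} let $B_n$ be the open $1/n$-neighborhood of $H_{n-1}(P)$, and put $h=\lim H_n$. A point outside $h(P)$ has a neighborhood that misses $B_n$ for all $n$ greater than some $k$. By \eqref{eq:form}, on this neighborhood $hfh^{-1}=g_0b_1\cdots b_k$.
\end{proof}

For example, a homeomorphism of a closed surface or $3$-manifold with $k$ minimal sets has a model that is smooth outside $k$ points.

\section{Differentiability without minimality}
In general $f$ need not be a limit of diffeomorphisms, and a ball need not be sweeping. The next two lemmas deal with these two difficulties.

\begin{lem}\label{lem:approx}
Let $d\ne4$, $f\in\HH$, and let $V_1,\dots,V_r$ be balls with union $V$. Arbitrarily close to $f$ there is $g\in\HH$ that equals $f$ outside $V$, is pointwise smooth at every point of $V$, and is pointwise smooth wherever $f$ is.
\end{lem}

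\begin{proof}
By induction we may assume $r=1$. For a small $\eps>0$ use Theorem~\ref{thm:smooth}(a) with $\eta(y)=\eps\,\vartheta(\dist(y,M\setminus V))$, and extend the resulting diffeomorphism $V\to f(V)$ by $f$ outside $V$. The extension $g$ is a continuous bijection, hence a homeomorphism. For $x\notin V$ we have $|g(y)-f(y)|\le\eps\,\vartheta(|y-x|)$ for all $y$, so Remark~\ref{rem:flat} applies at $x$.
\end{proof}

\begin{lem}\label{lem:room}
Let $f\in\HH$, let $Z$ be a closed invariant set containing all periodic points, and let $N\supset Z$ be open. Let $E$ be a compact set containing no full orbit. Then there is an open set $B$ such that $\overline B$ is disjoint from $E\cup Z$, the set $N\cup B$ is sweeping, and $E\cup\overline B$ contains no full orbit.
\end{lem}

\begin{proof}
Choose an open set $E'\supset E$ and an integer $L$ such that no $L$ consecutive points of an orbit lie in $E'$. Let $X$ be the set of points whose full orbits avoid $N$. It is compact and invariant, and it has no periodic points. By Theorem~\ref{thm:marker} there is a compact set $C\subset X$ meeting every orbit in $X$, with $C,fC,\dots,f^{2L-1}C$ pairwise disjoint. Put
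\[
C'=(C\cup fC\cup\dots\cup f^{L-1}C)\setminus E' .
\]
This compact set misses $E\cup Z$. It meets every orbit in $X$, because for $x\in C$ one of the points $x,\dots,f^{L-1}x$ lies outside $E'$.

The set $E\cup C'$ contains no full orbit. Indeed, an orbit that misses $C$ also misses $C'$, and it leaves $E$. If an orbit contains a point $x\in C$, then $f^Lx,\dots,f^{2L-1}x$ lie outside $C'$, and one of them lies outside $E$.

Let $B$ be a sufficiently small neighborhood of $C'$. Every minimal set either meets $N$, or lies in $X$ and meets $C'$. So $N\cup B$ is sweeping.
\end{proof}

\begin{thm}\label{thm-A}
Let $d\neq4$, let $f\in\HH$, and let $Z$ be the closure of its set of periodic points. Then $f$ has a model $g=hfh^{-1}$, with $h|_Z=\id$, that is pointwise smooth at every point outside $Z$ and satisfies $|g(y)-f(y)|\le\vartheta(\dist(y,Z))$ for all $y$. In particular, if $f$ has no periodic points, then it has a bidifferentiable model.
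\end{thm}

\begin{proof}
Put $N_{-1}=N_0=M$ and $N_n=\{x:\dist(x,Z)<1/n\}$ for $n\ge1$. We construct maps $f_n=H_nfH_n^{-1}$ with $H_n|_Z=\id$, open sets $B_n$ and compact sets $K_n\subset B_n$, starting from $H_0=\id$ and $B_0=K_0=\emptyset$. Write
\[
E_n=\overline{B_0}\cup\dots\cup\overline{B_n},\qquad O_n=(N_{n-1}\cup B_n\cup B_{n+1})\setminus Z .
\]
We require the following for all $n\geq0$.
\begin{enumerate}[(i)]
\item The sets $\overline{B_0},\dots,\overline{B_n}$ and $Z$ are pairwise disjoint, and $E_n$ contains no full orbit of $f_n$.
\item The map $f_n$ is pointwise smooth at every point outside $N_n\cup K_n$.
\item $\rho(H_{n+1},H_n)<2^{-n}$, and for all $y\in M$,
\[
|f_{n+1}(y)-f_n(y)|\le2^{-n-1}\vartheta(\dist(y,M\setminus O_n)).
\]
\end{enumerate}

Conditions (i) and (ii) are trivial for $n=0$. Assume them for some $n$. The set $Z$ is invariant for $f_n$ and contains its periodic points. Lemma~\ref{lem:room}, applied to $f_n$, $N_{n+1}$ and $E_n$, gives $B_{n+1}$. The compact set $(\overline{N_n}\setminus N_{n+1})\cup K_n$ lies in $O_n$. Cover it by finitely many balls whose closures lie in $O_n$, and let $K$ be the union of these closures. Let
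\[
K'\subset(N_{n+1}\cup B_{n+1})\setminus Z\subset O_n
\]
be the compact set that Lemma~\ref{lem:move} provides for $f_n$, $Z$, $K$ and the sweeping set $N_{n+1}\cup B_{n+1}$.

By (ii) and Lemma~\ref{lem:approx}, arbitrarily close to $f_n$ there is a homeomorphism $g_n$ that equals $f_n$ outside $K$ and is pointwise smooth at every point outside $N_{n+1}$. Lemma~\ref{lem:move} then gives
\[
f_{n+1}:=h_nf_nh_n^{-1}=g_n\beta ,
\]
where $\beta$ is supported in $K'$, $h_n|_Z=\id$, and $h_n$ is as close to $\id$ as we wish. Put $H_{n+1}=h_nH_n$ and $K_{n+1}=K'\setminus N_{n+1}$.

Near each point outside $K'$ we have $f_{n+1}=g_n$, which gives (ii) for $n+1$. The maps $f_{n+1}$ and $f_n$ agree outside the compact set $K\cup K'\subset O_n$, and this set was fixed before $g_n$ was chosen. Hence (iii) holds when $h_n$ is close enough to $\id$. So does (i) for $n+1$, because $E_{n+1}$ contains no full orbit of $f_n$ and this property is stable. The induction is complete.

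Let $h=\lim H_n$ and $g=hfh^{-1}=\lim f_n$. No $O_n$ meets $Z$, so summing (iii) gives $|g(y)-f(y)|\le\vartheta(\dist(y,Z))$. Now fix $x\notin Z$. It lies in only finitely many $N_n$ and in at most one $B_n$. Choose $k$ such that $x\notin O_n$ for all $n\geq k$. By (ii), $f_k$ is pointwise smooth at $x$. By (iii),
\[
|g(y)-f_k(y)|\le\vartheta(|y-x|)\qquad\text{for all }y\in M .
\]
Remark~\ref{rem:flat} shows that $g$ is pointwise smooth at $x$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $d\neq4$ and let $f\in\HH$ have finitely many periodic points. Then $f$ has a bidifferentiable model if and only if, for each periodic point $p$ of least period $k$, the germ of $f^k$ at $p$ is topologically conjugate to a germ that has an invertible derivative at the fixed point.
\end{cor}

\begin{proof}
Necessity follows from the chain rule. For sufficiency, pick one point $p$ on each periodic orbit, and a topological chart $\kappa_p$ centered at $p$ in which $f^k$ has an invertible derivative at $0$. At $q=f^j(p)$, $0<j<k$, use the chart $\kappa_q=\kappa_pf^{-j}$. In these charts the germ of $f$ at a periodic point is either the identity or $\kappa_pf^k\kappa_p^{-1}$.

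At each periodic point $q$ choose a smooth chart $\lambda_q$ centered at $q$, with the same orientation as $\kappa_q$. By the stable homeomorphism theorem (\cite{Kirby}; it is classical for $d\le3$), the germ $\lambda_q^{-1}\kappa_q$ extends to a homeomorphism supported in a small ball around $q$. Conjugating $f$ by the product of these homeomorphisms gives a map with an invertible derivative at each periodic point. Now apply Theorem~\ref{thm-A} and Remark~\ref{rem:flat}.
\end{proof}

\begin{rem}\label{rem:per}
The condition on germs can fail. Consider $z\mapsto e^{2\pi i a(|z|)}z$ near $0\in\mathbb C$, where $a$ is continuous on $(0,1)$, has values in $(0,1/4)$ and has no limit at $0$. A conjugate germ with an invertible derivative at $0$ would extend continuously to the circle of directions. The rotation numbers of its invariant Jordan curves shrinking to $0$ would then converge to the rotation number on that circle. But up to a fixed sign they are the numbers $a(r)$.
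\end{rem}

\section{Area-preserving models}
In this section $M=\T^2$, the measure $m$ is normalized area, and $\HH_m$ is the group of area-preserving homeomorphisms. We use two known results.

The Oxtoby--Ulam theorem \cite{OU} concerns nonatomic finite measures that are positive on open sets, on $\T^2$ or on a closed disc, in the latter case vanishing on the boundary. Any two of them with the same total mass are related by a homeomorphism, which in the case of the disc fixes the boundary pointwise.

The theorem of Oh and Sikorav (\cite{Oh,Sikorav}, see also \cite{Muller}) says that an element of $\HH_m$ is a uniform limit of area-preserving diffeomorphisms. If it is supported in an open disc, then these can be taken to be supported in that disc.

We also need an area-preserving form of Theorem~\ref{thm:frag}. Results of this kind go back to Fathi \cite{Fathi}. We include a proof, following the scheme used for diffeomorphisms in \cite{EPP}.

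\begin{lem}\label{lem:OU}
Let $Q\subset\T^2$ be a closed rectangle or round annulus, and let $\psi\in\HH$ satisfy $m(\psi Q)=m(Q)$ and $m(\psi\,\partial Q)=0$. There is $u\in\HH$ supported in $Q$ such that $\psi u$ preserves area on $Q$. It can be chosen so that $u\to\id$ as $\psi\to\id$.
\end{lem}

\begin{proof}
It suffices to treat a sequence $\psi_k\to\id$. Put $\mu_k(A)=m(\psi_kA)$. Cut $Q$ into cells of diameter less than $\eps$ by Cartesian or polar coordinate lines that are null for all $\mu_k$. Then $\mu_k(S)\to m(S)$ for each cell $S$.

The Oxtoby--Ulam theorem gives a homeomorphism $u'$ preserving each cell and fixing its boundary, which pulls $\mu_k$ back to a measure with constant density on each cell. These densities tend to $1$. Take a spanning tree of the adjacency graph of the cells. Working from its leaves to its root, push the middle of the common side of two adjacent cells smoothly to one side, so as to correct the mass of one cell at a time. This gives $u''$, tending to $\id$ as $k\to\infty$, such that $\mu_k(u'u''S)=m(S)$ and $\mu_k(u'u''\partial S)=0$ for all $S$.

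A second application of the Oxtoby--Ulam theorem in each cell gives $u'''$ such that $\psi_ku'u''u'''$ preserves area on $Q$. The map $u=u'u''u'''$ moves points by less than $3\eps$ for large $k$, and $\eps$ was arbitrary.
\end{proof}

For $\phi\in\HH_m$ near the identity let $\theta(\phi)\in\R^2$ be the integral of the displacement of its lift near the identity. This quantity is additive under composition, and it vanishes if $\phi$ is supported in a small disc.

\begin{lem}\label{lem:fragm}
Every open cover of $\T^2$ contains sets $V_1,\dots,V_r$, possibly repeated, with the following property. Every $\phi\in\HH_m$ close enough to $\id$ with $\theta(\phi)=0$ is a product $\phi_1\cdots\phi_r$, where $\phi_i\in\HH_m$ is supported in $V_i$ and $\phi_i\to\id$ as $\phi\to\id$.
\end{lem}

\begin{proof}
Fix a square grid so fine that each square, together with its neighbors, lies in one member of the cover. Take small disjoint closed round discs $D_v$ centered at the vertices, and concentric discs $D_v'$ of half the radius. We split off factors from the left of $\phi$ in three steps, each time keeping the name $\phi$ for what remains. Every factor will tend to $\id$ with $\phi$.

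\emph{Vertices.} Theorem~\ref{thm:frag} for the cover $\Int D_v$, $\T^2\setminus D_v'$ gives $\psi$ supported in $D_v$ and equal to $\phi$ on $D'_v$. Lemma~\ref{lem:OU} applies to $\psi$ and the annulus $D_v\setminus\Int D_v'$. We obtain an element of $\HH_m$ supported in $D_v$ and equal to $\phi$ on $D_v'$. After these factors are split off, $\phi$ is the identity on every $D_v'$, and still $\theta(\phi)=0$.

\emph{Fluxes.} For an oriented edge $e$ let $c(e)$ be the signed area between $e$ and $\phi(e)$, that is, the integral of the winding number of the loop they form. It is additive under composition of area-preserving maps that fix the vertices. The sum of $c$ around a square is zero, since $\phi$ preserves area. Its sum along a horizontal circle is, up to sign, the net area carried across that circle. This net area is the same for all heights, and its average over the height is the second coordinate of $\theta(\phi)$, so it is zero. The same holds for vertical circles. Hence $c(e)=t(w)-t(v)$ for each edge $e$ from $v$ to $w$, where $t$ is a function on the vertices that tends to $0$ as $\phi\to\id$. A small smooth twist of $D_v\setminus D_v'$ along concentric circles carries the same prescribed small area across each of the four edges at $v$. Splitting off one such twist for each $v$, we arrange that $c=0$.

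\emph{Edges.} For each edge $e$ take a thin closed rectangle $Q_e$ whose axis lies on $e$ and whose short sides lie inside the discs $D_v'$ at the ends of $e$. Choose them pairwise disjoint, with $Q_e$ meeting no other edge. The sets $\Int Q_e$ and $\T^2\setminus e$ cover the compact set $\T^2\setminus\bigcup_v\Int D_v'$, in which $\phi$ is supported. So Theorem~\ref{thm:frag} gives $\psi$ supported in $Q_e$ and equal to $\phi$ on $e$. Since $c(e)=0$, Lemma~\ref{lem:OU} applies to both halves into which $e$ cuts $Q_e$. We obtain an element of $\HH_m$ supported in $Q_e$ and equal to $\phi$ on $e$.

After these factors are split off, $\phi$ fixes all edges pointwise. It is then the product of its restrictions to the squares, each extended by the identity.
\end{proof}

\begin{thm}\label{thm-C}
Let $f$ be a minimal homeomorphism of $\T^2$ and let $\nu$ be an $f$-invariant probability measure. The conjugacy in Theorem~\ref{thm-B} can be chosen to carry $\nu$ to $m$.
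\end{thm}

\begin{proof}
By minimality, $\nu$ is nonatomic and has full support. By the Oxtoby--Ulam theorem we may therefore assume that $\nu=m$.

The proof of Lemma~\ref{lem:move} uses only fragmentation and group operations. With Lemma~\ref{lem:fragm} in place of Theorem~\ref{thm:frag}, and with $Z=\emptyset$ and $K=M$, it produces $h,\beta\in\HH_m$ whenever $f,g\in\HH_m$ are close and $\theta(g^{-1}f)=0$.

We now repeat the proof of Proposition~\ref{prop:form} in $\HH_m$, with the small discs $B_n$ of Theorem~\ref{thm-B}. Choose an area-preserving diffeomorphism $g_0$ close to $f$, and compose it with a small translation so that $\theta(g_0^{-1}f)=0$. At each later step choose $b_n$ to be an area-preserving diffeomorphism supported in $B_n$ and close to $\beta_n$. Then $g_n^{-1}f_n=b_n^{-1}\beta_n$ is supported in $B_n$, so $\theta(g_n^{-1}f_n)=0$. Thus all $H_n$ preserve area, and so does their limit. The rest of the proof of Theorem~\ref{thm-B} is unchanged.
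\end{proof}

\begin{cor}\label{cor-D}
Every ergodic automorphism of a standard probability space having an eigenvalue that is not a root of unity is isomorphic to a strictly ergodic, area-preserving, bidifferentiable homeomorphism of $\T^2$ that is $C^\infty$ outside one point. Such homeomorphisms attain every entropy in $[0,\infty]$.
\end{cor}

\begin{proof}
By \cite{BCL2}, every such automorphism is isomorphic to a strictly ergodic homeomorphism of $\T^2$. Apply Theorem~\ref{thm-C}. For the last claim take an irrational rotation and its products with Bernoulli shifts.
\end{proof}

\section{Minimal homeomorphisms without a H\"older model}
Here distances on $\T^2=\R^2/\Z^2$ are flat. A \emph{modulus of continuity} is a continuous nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. For a path $\gamma$ let $\var\gamma$ be the largest $k$ for which there are times $t_0<\dots<t_k$ with $\dist(\gamma(t_{i-1}),\gamma(t_i))\geq1/10$ for all $i$. A modulus of continuity limits how fast this number can grow under iteration.

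\begin{thm}\label{thm-E}
For every modulus of continuity $\omega$ there is a minimal homeomorphism of $\T^2$ none of whose models has modulus of continuity $C\omega$ for a constant $C$. In particular, some minimal homeomorphism of $\T^2$ has no H\"older model.
\end{thm}

\begin{proof}
For $n,j\geq1$ choose an integer $k(n,j)$ such that the $n$-th iterate of the function $j\omega$ is less than $1/j$ at the point $1/k(n,j)$. Say that $f$ has property $P_j$ if there are $n$ and two points such that every path $\gamma$ joining them satisfies
\[
\var\gamma>j\qquad\text{or}\qquad\var(f^n\gamma)>k(n,j).
\]

Suppose that $g=hfh^{-1}$ has modulus $C\omega$. Take $j\geq C$ so large that $h^{-1}$ sends points less than $1/j$ apart to points less than $1/10$ apart. Any two points are joined by a path $\gamma=h^{-1}\sigma$, where $\sigma$ is a geodesic of length at most $1$. For this path $\var\gamma\le j$, and $\var(f^n\gamma)=\var(h^{-1}g^n\sigma)\le k(n,j)$ for all $n$. So $P_j$ fails. It is therefore enough to find a minimal $f$ that has $P_j$ for all $j$.

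Let $R$ be a minimal translation, and let $\mathcal A$ be the closure of its conjugacy class in $\HH$. For a fixed open set, being sweeping is an open condition on $f$. So the minimal maps form a dense $G_\delta$ subset of $\mathcal A$. By Baire's theorem it remains to show, for each $j$, that every map $HRH^{-1}$ is a limit of conjugates of $R$ near which $P_j$ holds.

Choose a straight segment $I$ with ends $a,b$ such that $\dist(Ha,Hb)>1/3$. Avoiding countably many directions, we may assume that a slightly longer segment $I^+$ has pairwise disjoint iterates under $R$. Fix $\delta>0$. In coordinates $(x,y)$ along and across $I$, centered at its midpoint, let $D=I^+\times[-w,w]$. Let $s$ be the time-$\delta$ map of a vector field $-\chi(x,y)\,x\,\partial_x$, where $0\le\chi\le1$ is supported in $\Int D$. We take $\chi=1$ on a rectangle $D'$ that contains $I$ in its interior. Then $s$ moves points by at most $\delta$, and
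\[
\diam s^{N-1}(D')\le2e^{-(N-1)\delta}+2w .
\]
Choose $n=2N$ so large that the first term is less than $\delta/2$, and so that $\dist(HR^na,HR^nb)>1/3$. This is possible because $R^2$ is recurrent, and the choice does not involve $w$. Then take $w<\delta/4$ so small that $D,RD,\dots,R^{2n}D$ are pairwise disjoint.

Let $A\subset D'$ be a thin annulus surrounding $I$. Identify it with $(\R/\Z)\times[0,1]$ so that the arcs $J_a$, $J_b$ at angles $0$ and $1/2$ lie very near $a$ and $b$. We require that $HJ_a$ and $HJ_b$ are more than $1/5$ apart, and likewise $HR^nJ_a$ and $HR^nJ_b$. Fix an integer $q>j+k(n,j)+1$. Let $\tau$ be the twist $(t,r)\mapsto(t+qr,r)$ on $A$, extended by the identity. Define $u_0,\dots,u_n$ to be
\[
\id,\ s,\ \dots,\ s^{N-1},\ s^{N-1}\tau,\ s^{N-2}\tau,\ \dots,\ \tau,\ \tau ,
\]
and put $u_{2n-i}=u_i$. Each map $u_{i+1}u_i^{-1}$ moves points by at most $\delta$, whatever the value of $q$. Indeed, it is $\id$, or $s^{\pm1}$, or is supported in $s^{N-1}(D')$.

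Let $u$ equal $R^iu_iR^{-i}$ on $R^iD$ for $0\le i\le2n$, and the identity elsewhere. Then $uRu^{-1}$ is within $\delta$ of $R$. So $f=HuRu^{-1}H^{-1}$ tends to $HRH^{-1}$ as $\delta\to0$. Moreover $f^nH=HR^n\tau$ on $D$.

A path from $Ha$ to a point outside $HD$ has a subpath $H\sigma$, where $\sigma$ lies in $A$ and joins its two boundary circles. The total changes of angle along $\sigma$ and $\tau\sigma$ differ by $q$, so one of them is at least $q/2$ in absolute value. The corresponding path makes at least $q$ alternating visits to $J_a$ and $J_b$. Hence $H\sigma$ or $f^nH\sigma=HR^n\tau\sigma$ makes at least $q-1$ successive jumps longer than $1/5$. It follows that $P_j$ holds for every homeomorphism whose $n$-th iterate is within $1/20$ of $f^n$.

For the last assertion take $\omega(t)=1/\log(e+1/t)$, which up to a constant factor dominates every H\"older modulus.
\end{proof}

We close with the case that our arguments leave open.

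\begin{que}
Does every homeomorphism without periodic points of a closed smooth $4$-manifold have a bidifferentiable model?
\end{que}

\end{document}
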